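\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\wt}{\omega_{\mathrm{th}}}
\begin{document}

\title{Analytic spectra of Anderson-Bogoliubov excitations in superfluid
Fermi gases at nonzero momentum and temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The complex frequency of the Anderson-Bogoliubov mode is determined
analytically at nonzero momentum and temperature within Gaussian pair
fluctuation theory, without expanding in the damping. Near $T_c$, for any
coupling with positive chemical potential, the limiting dispersion equation is
shown to have exactly one root at each momentum. At weak coupling and
wavelengths short compared with the pair size, the frequency, damping and line
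shape are found explicitly at any fixed $T/T_c<1$. There the root lies above
the pair-breaking threshold when $T$ exceeds about $0.9T_c$. Near the end point
of the branch it crosses the threshold at arbitrarily low temperature.
\end{abstract}

\section{Introduction}

The Anderson-Bogoliubov (AB) mode \cite{Anderson} is the gapless collective
excitation of a neutral paired Fermi gas. It starts as sound and, on the BCS
side of the crossover, bends toward the pair-breaking continuum, as observed by
Bragg spectroscopy \cite{Hoinka,Biss}. Its spectrum at $T=0$ was obtained in
Ref.~\cite{CKS}, and its damping at low temperature was calculated
perturbatively in Ref.~\cite{KT}. Klimin, Kurkjian and Tempere \cite{KKT} went
beyond perturbation theory by finding numerically the complex roots of the
analytically continued Gaussian pair fluctuation (GPF) determinant. They argued
that the pair-breaking terms keep the branch out of the continuum. The limit
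$q\to0$ was analyzed in Ref.~\cite{KTK19}. The roots at nonzero momentum were
mapped numerically in Refs.~\cite{KTK21,KTK23}, where gapless roots were seen to
extend into the continuum close to $T_c$.

The present work treats the dispersion equation of Ref.~\cite{KKT} analytically
in three regimes: near $T_c$, on the weak-coupling plateau, and at the end point
of the branch. The main results are the root count for Eq.~(\ref{crit}), the
explicit spectrum (\ref{law}), and the crossing described by Eq.~(\ref{end}).
The number equation is not used, so the results hold for any equation of state
that is combined with the saddle-point gap equation. Collisions, phonon-phonon
processes and induced interactions lie outside GPF and are not considered.

\section{Pair fluctuations in a superfluid Fermi gas}

We set $\hbar=k_B=1$ and $m=1/2$, assume $\mu=k_\mu^2>0$ and $q>0$, and write
$\int_{\mathbf k}=\int d\mathbf k/(2\pi)^3$. The gap obeys
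$-1/g=\int_{\mathbf k}X(E_{\mathbf k})/2E_{\mathbf k}$, where $g$ is the contact
coupling, $X(E)=\tanh(E/2T)$ and $E_{\mathbf k}=\sqrt{(k^2-\mu)^2+\Delta^2}$.
Two quasiparticles with momenta $\mathbf k\pm\mathbf q/2$ are described by
\[
\xi=k^2-\mu',\quad \eta=\mathbf k\cdot\mathbf q,\quad
\xi_\pm=\xi\pm\eta,\quad E_\pm=\sqrt{\xi_\pm^2+\Delta^2},\quad X_\pm=X(E_\pm),
\]
with $\mu'=\mu-q^2/4$. In these variables
$\int_{\mathbf k}=(8\pi^2q)^{-1}\int d\xi\,d\eta$ over the domain
\begin{equation}
\eta^2\le q^2(\mu'+\xi).\label{dom}
\end{equation}
The energies $S=E_++E_-$ and $D=E_+-E_-$ satisfy $SD=4\xi\eta$ and
\begin{equation}
P\equiv(S^2-z^2)(D^2-z^2)=(z^2-4\xi^2)(z^2-4\eta^2)-4\Delta^2z^2.\label{P}
\end{equation}
By convexity $S\ge2\sqrt{\xi^2+\Delta^2}$. The pair-breaking threshold is
therefore $\wt=2\sqrt{\xi_q^2+\Delta^2}$, where $\xi_q=\max(0,-\mu')$.

We use the phase-amplitude basis, $M_{pp},M_{aa}=\frac12(M_{1,1}+M_{2,2})\mp
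M_{1,2}$ and $M_{pa}=\frac12(M_{1,1}-M_{2,2})$. The inverse GPF propagator,
Eqs.~(35) and (36) of Ref.~\cite{KT}, then reads
\begin{equation}
\M(z)=-\frac1g+\int_{\mathbf k}\left[\frac{X_++X_-}{4}
\left(\frac{WW^{\mathsf T}}{z-S}-\frac{\bar W\bar W^{\mathsf T}}{z+S}\right)
+\frac{X_+-X_-}{2}\,\frac{ww^{\mathsf T}}{z-D}\right].\label{M}
\end{equation}
The real vectors $W=(W_p,W_a)$, $\bar W=(W_p,-W_a)$ and $w=(w_p,w_a)$ contain
the coherence factors,
\[
W_p^2=\frac{S^2-4\eta^2}{4E_+E_-},\quad W_a=\frac{2\xi}{S}W_p,\qquad
w_p^2=\frac{4\eta^2-D^2}{4E_+E_-},\quad w_a=\frac{2\xi}{D}w_p .
\]
Inserting the gap equation in the form
$-1/g=\int_{\mathbf k}(X_+/4E_++X_-/4E_-)$, as done at $T=0$ in
Ref.~\cite{CKS}, gives
\begin{gather}
M_{pp}=\int_{\mathbf k}(4\eta^2-z^2)K,\quad
M_{aa}=\int_{\mathbf k}(4\eta^2+4\Delta^2-z^2)K,\quad
M_{pa}=-z\int_{\mathbf k}L,\label{KL}\\
K=\frac{1}{8E_+E_-}\left[\frac{(X_++X_-)S}{S^2-z^2}
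-\frac{(X_+-X_-)D}{D^2-z^2}\right],\nonumber\\
L=\frac{1}{4E_+E_-}\left[\frac{(X_++X_-)(\xi S-\eta D)}{S^2-z^2}
-\frac{(X_+-X_-)(\xi D-\eta S)}{D^2-z^2}\right].\nonumber
\end{gather}

At $z=0$ the Matsubara series for $X/E$ yields
$K=\frac T2\sum_n[(\Omega_n^2+\xi_+^2)(\Omega_n^2+\xi_-^2)]^{-1}$, with
$\Omega_n^2=\Delta^2+(2n+1)^2\pi^2T^2$. Hence $M_{aa}(0)>M_{pp}(0)>0$, and
\[
4\eta^2K=T\sum_n\left[\frac{1/2}{\Omega_n^2+\xi_+^2}
+\frac{1/2}{\Omega_n^2+\xi_-^2}
-\re\frac{1}{(\xi_+-i\Omega_n)(\xi_-+i\Omega_n)}\right].
\]
Each term is a case of the standard integral
$\int_{\mathbf k}(k^2+p^2)^{-1}[(\mathbf k+\mathbf q)^2+\bar p^{\,2}]^{-1}
=(4\pi q)^{-1}\arctan(q/2\re p)$. Thus
\begin{equation}
M_{pp}(0)=\frac{T}{4\pi q}\sum_{n\in\mathbb Z}(s_n-\arctan s_n),\qquad
s_n=\frac{q}{2\im\sqrt{\mu+i\Omega_n}}\ge\frac{k_\mu q}{\Omega_n}.\label{static}
\end{equation}

Next we need the spectral density $\rho(\omega)=-\im\M(\omega+i0)$ for
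$\omega>0$. Put $\omega=2\Delta y$ and $|\eta|=\Delta x$. By Eq.~(\ref{P}), the
resonances $S=\omega$ and $D=\omega$ occur at
\[
\xi=\sigma\Delta yr,\qquad \sigma=\pm1,\qquad r=\sqrt{1+\frac{1}{x^2-y^2}} .
\]
Since $\partial_\xi S=2W_pW_a$ and $\partial_\xi D=2w_pw_a$, integration over
$\xi$ gives
\begin{equation}
\rho(\omega)=\frac{\Delta}{32\pi q}\sum_\sigma\int dx\;Y
\begin{pmatrix}1/r&\sigma\\ \sigma&r\end{pmatrix},\qquad
Y=X\big(\Delta(y+xr)\big)+X\big(\Delta(y-xr)\big).\label{rho}
\end{equation}
The range $0<x<\sqrt{y^2-1}$ describes pair breaking, and the range $x>y$
describes absorption by thermal quasiparticles (Landau damping). Both are
restricted by Eq.~(\ref{dom}), which becomes
\begin{equation}
x^2\le Q^2\,\frac{\mu'+\sigma\Delta yr}{\mu},\qquad
Q\equiv\frac{k_\mu q}{\Delta}.\label{domx}
\end{equation}
The parameter $Q$ is the momentum in units of the inverse pair size.

Two general properties will be used. First, \emph{for $T>0$ the determinant has
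no zero on the physical sheet at $\im z\ge0$, $\re z>0$.} Indeed, Eq.~(\ref{M})
has the form $\M(z)/z=\M(0)/z-\int d\Sigma(\omega)/(\omega-z)$ with a positive
matrix measure $\Sigma$. Its imaginary part is negative definite for
$\im z>0$. On the real axis, Eq.~(\ref{rho}) integrates positive rank-one
matrices of varying direction, so $\rho$ is positive definite.

Second, \emph{at $T=0$ there is at most one root in $0<\omega<\wt$.} On this
interval every quadratic form of (\ref{M}) is concave in $\omega$ and positive
at $\omega=0$. The lower eigenvalue $m_-$ is therefore concave and vanishes at
most once. For the upper eigenvalue $m_+$, take $\mathbf e=(-\tau,1)$ with
$\tau=2\xi_q/\wt<1$. Equation (\ref{KL}) and the inequality $S^2\ge2\xi\wt$ give
\begin{equation}
\mathbf e^{\mathsf T}\M(\wt)\mathbf e=\int_{\mathbf k}K\left[8\xi_q(\xi-\xi_q)
+4\eta^2\Big(1+\tau^2-\frac{8\xi_q\xi}{S^2}\Big)\right]
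\ge4(1-\tau)^2\int_{\mathbf k}K\eta^2>0.\label{evec}
\end{equation}
By concavity, $m_+>0$ on the whole interval.

\section{Spectra of Anderson-Bogoliubov excitations}

Following Ref.~\cite{KKT}, the frequency and damping factor are defined by a
root $z_q=\omega_q-i\Gamma_q/2$ of
\begin{equation}
\det\M^{(R)}(z)=0,\qquad \M^{(R)}(z)=\M(z)-2i\rho(z)\quad(\im z<0),\label{disp}
\end{equation}
where $\rho$ is continued from a real interval below $\wt$. The letters $c$ and
$C$ denote positive constants.

\paragraph{Vicinity of the transition.}
Let $\Delta\to0$ while $T$ and $\mu$ tend to their positive critical values. We
keep $Q$ and the reduced phase velocity $u=z/(2k_\mu q)$ fixed, so that $y=Qu$.
We take $u$ in a compact subset of the open fourth quadrant.

Consider $\M(z)$ first. Both $E_\pm$ are comparable to
$E=\sqrt{\xi^2+\Delta^2}$. Also $|S^2-z^2|\ge cE^2$ and
$|D^2-z^2|\ge c(D^2+\Delta^2)$. It follows that $|K|\le C/[E^2(T+E)]$ and
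$|L|\le C/[E(T+E)]$. The region $\xi>\mu$ contributes $O(\Delta^2)$ to the
diagonal elements. Elsewhere, dominated convergence in the variables
$\xi/\Delta$ and $\eta/\Delta$ allows the replacement $X_\pm\to E_\pm/2T$. This
gives $K=-z^2/(4TP)$, where $P=(4\eta^2-z^2)(4\xi^2-z^2r^2)$. Integrating over
$\xi$ by residues and setting $x=Qs$, we find, up to $o(\Delta)$,
\begin{equation}
M_{pp}=id_2zQ\int_0^1\frac{ds}{R},\qquad
M_{aa}=\frac{id_2z}{Q}\int_0^1R\,ds,\qquad
R=\sqrt{Q^2+\frac1{s^2-u^2}},\label{phys}
\end{equation}
with $d_2=k_\mu/(32\pi T)$ and the principal square root.

The function $L$ is odd in $\xi$ at fixed $\eta$. When $\xi$ and $-\xi$ are
combined for $|\xi|<\mu/2$, only a range of $\eta$ of width $O(q|\xi|)$
survives, which compensates the factor $1/E$. At fixed $\xi\neq0$ we have
$L\to X(\xi)/4\xi^2$. Dominated convergence then gives
$M_{pa}=-hd_2z+o(\Delta)$, where
\begin{equation}
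h=\frac{2T}{\pi}\,\mathcal P\!\int_{-\mu}^\infty d\xi\,
\sqrt{1+\xi/\mu}\;\frac{X(\xi)}{\xi^2}>0 .\label{h}
\end{equation}
This is the ratio $D'/D''$ of the Ginzburg-Landau coefficients of
Ref.~\cite{KTK21}.

We now continue $\rho$ from the interval $0<u<\min(1,1/Q)$, using the variable
$t=x^2-y^2$. Condition (\ref{domx}) selects $0<t<t_+$ for $\sigma=+1$ and
$t_0<t<t_-$ for $\sigma=-1$. Here $t_\pm\to Q^2(1-u^2)$, while at $t_0$ the
quantity $\Delta yr$ tends to $\mu(1-u^2)$. These end points are simple roots,
hence analytic in $u$. Integrate along the rays from $0$ to $t_\pm$. As $t\to0$,
$xr\simeq y/\sqrt t$ stays in a sector strictly inside the right half-plane,
away from the poles of $X$. Thus $|Y|\le C\Delta/T$ and $Y/\Delta\to y/T$.

The piece between $0$ and $t_0$ must be subtracted. Written as an integral over
$\Delta yr$ from $\mu(1-u^2)$ to $+\infty$, it is $O(\Delta^2)$ unless the lower
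limit meets a pole of $X$. We exclude this by slitting the quadrant along the
arc $\mu(1-u^2)\in i[\pi T,\infty)$. Then, up to $o(\Delta)$,
\[
\rho_{pp}=d_2zQ\int_u^1\frac{ds}{R},\qquad
\rho_{aa}=\frac{d_2z}{Q}\int_u^1R\,ds,\qquad \rho_{pa}=0 .
\]
Together with Eq.~(\ref{phys}), this shows that $-\det\M^{(R)}/(d_2z)^2$
converges, locally uniformly in the slit quadrant, to the left-hand side of
\begin{equation}
F(u)G(u)+h^2=0,\qquad
F=\left(\int_0^1-2\int_0^u\right)\frac{ds}{R},\quad
G=\left(\int_0^1-2\int_0^u\right)R\,ds .\label{crit}
\end{equation}
The paths are straight, and $R$ lies in the fourth quadrant along both. The
elliptic integrals $F$ and $G$ are analytic in the whole quadrant. The coupling
enters only through $h$.

\emph{For every $Q\ge0$ and $h\ge0$, Eq.~(\ref{crit}) has exactly one root
$u(Q)$ with $\re u>0$ and $\im u<0$, and this root is simple.} To prove this, we
follow $FG$ around the boundary of the quadrant.

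(i) For real $u>0$, $R=-i|R|$ on the interval $J$ of positive $s$ with
$u^2-Q^{-2}<s^2<u^2$, and $R$ is real elsewhere. On $J$ the two integrals in
(\ref{crit}) carry a total weight $-1$ or $-2$. Hence $\im F<0<\im G$. The
boundary values are continuous except at $u=1/Q$, where
$F=(i/2Q^2)\ln|1-Qu|+O(1)$. The same signs therefore hold on a small indentation
around that point.

(ii) For $u\to0$, $F$ tends to a positive number and $G=\ln(1/|u|)+O(1)$.

(iii) For $u=-i|u|$, $R$ is positive on both paths. Then $F$ and $G$ lie in the
open first quadrant, and $\im FG>0$.

(iv) For $|u|\to\infty$, uniformly in the angle, $FG\sim4u^2$ if $Q>0$ and
$FG\sim\pi^2u^2/2$ if $Q=0$.

By (i)--(iii), $FG$ avoids $(-\infty,0]$ on the path from $-i\infty$ through $0$
to $+\infty$, and so does $FG+h^2$. By (iii) and (iv), the argument of $FG+h^2$
goes from $\pi$ to $0$ along this path. The large arc adds $-\pi$. The total
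change on this clockwise contour is $-2\pi$, which proves the statement.

Being unique and simple, the root is analytic in $Q^2\ge0$. At $Q=0$ it is the
phononic root $u_{s1}$ of Ref.~\cite{KTK19}. For $Q\to\infty$, both $QF$ and
$G/Q$ tend to $1-2u$ locally uniformly. Since $h>0$, Hurwitz's theorem gives
\begin{equation}
z_q=2k_\mu q\,u(Q),\qquad \lim_{Q\to\infty}u(Q)=\frac{1-ih}{2}.\label{large}
\end{equation}
The ratio $\omega_q/2\Delta=Q\re u(Q)$ thus runs continuously from $0$ to
$\infty$. \emph{The root crosses the threshold with nonzero damping at every
coupling with $\mu(T_c)>0$, and its phase velocity tends to half the velocity
$k_\mu/m$.}

The same theorem shows that Eq.~(\ref{disp}) has a root converging to $u(Q)$ as
$T\to T_c$ whenever $u(Q)$ is off the slit. This excludes at most finitely many
$Q$, because $\re u(Q)^2$ is analytic and tends to $(1-h^2)/4<1$. Note that in
Eq.~(\ref{large}) the limit $T\to T_c$ is taken first.

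\paragraph{The weak-coupling plateau.}
Now let $Q\to\infty$ with $b=\Delta/T\ge b_0$ and $q\le c_0k_\mu$, where $b_0>0$
and $c_0<2$ are arbitrary fixed numbers. Since $\Delta/\mu<2/Q$, this is a
weak-coupling regime. All estimates depend only on $b_0$ and $c_0$, and they
include $T=0$. Define
\begin{equation}
\mathbb N=\frac{16\pi q}{\Delta X(\Delta)}\,\M^{(R)},\qquad
\Lambda\equiv N_{pp}(0)=\frac{4}{b\tanh(b/2)}\sum_n(s_n-\arctan s_n).\label{Lam}
\end{equation}
At least $cbQ$ terms of the sum have $s_n\ge1$, so $N_{aa}(0)>\Lambda\ge cQ$.
For example, $\Lambda=\frac4\pi(\sqrt{1+Q^2}\operatorname{arsinh}Q-Q)$ when
$T=0$ and $q/k_\mu\to0$.

The frequency dependence follows from Eq.~(\ref{M}), written as
\begin{equation}
M_{jj}(z)=M_{jj}(0)-\frac{2z^2}{\pi}\int_0^\infty
\frac{\rho_{jj}\,d\omega}{\omega(\omega^2-z^2)},\qquad
M_{pa}(z)=-\frac{2z}{\pi}\int_0^\infty\frac{\rho_{pa}\,d\omega}{\omega^2-z^2},
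\label{KK}
\end{equation}
with $j=p,a$. Let $\rho^\infty$ be the density (\ref{rho}) without the
restriction (\ref{domx}). It is diagonal. Let $N^\infty_{jj}(z)$ be the value of
$N_{jj}(z)-N_{jj}(0)$ obtained from it. We compare $\rho$ with $\rho^\infty$ for
$z$ in a small fixed disc around $2\Delta$. A point outside (\ref{dom}) has
$|\xi|>\mu'/2$ or $|\eta|>q\sqrt{\mu'/2}$. It therefore has
$\max E_\pm\ge2\omega_*$ with $\omega_*=cQ\Delta$.

For $\omega<\omega_*$, no pair-breaking state is missing from $\rho$. The
missing Landau states have $\min E_\pm\ge\omega_*$ and
$Y\le(2\omega/T)e^{-\min E_\pm/T}$, so they contribute $O(e^{-cbQ})$ to
$\mathbb N$. This bound survives continuation. Indeed, near $y=1$ the missing
ranges are $t>t_\pm$ and $0<t<t_0$, with
\[
t_\pm=(\mu'/\mu)Q^2[1+O(1/Q)],\qquad t_0=(\Delta y/\mu')^2[1+O(1/Q)] .
\]
These end points are analytic in $y$. On the corresponding rays, $xr\pm y$ lie
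in a narrow sector about the positive axis and have modulus at least $cQ$.

For $\omega>\omega_*$, we use $Y\le2$ in the pair-breaking range and
$Y\le2e^{-b(x-y)}$ in the Landau range. Equations (\ref{rho}) and (\ref{domx})
give $0\le\rho_{jj}\le\rho^\infty_{jj}\le C\omega/q$ and
$|\rho_{pa}|\le C\sqrt{\mu+\omega}$. Inserting these bounds in (\ref{KK}), we get
\begin{equation}
N_{jj}(z)=N_{jj}(0)+N_{jj}^\infty(z)+O(1/Q),\qquad N_{pa}(z)=O(1).\label{red}
\end{equation}
The remainders are analytic in the disc. For real $z$ their imaginary parts are
$O(e^{-cbQ})$.

The Landau part of $\rho^\infty$, an integral over all $t>0$, is analytic near
$y=1$. So is its pair-breaking part, as the substitution
$x=\sqrt{y^2-1}\sin\phi$, $dx/r=\sqrt{y^2-x^2}\,d\phi$ shows. At $y=1$ the latter
equals $\Delta X(\Delta)/16q$ for $j=p$ and vanishes for $j=a$. With
$\epsilon=2-z/\Delta$, the Cauchy integrals (\ref{KK}) therefore have the form
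\begin{equation}
N_{jj}^\infty=A_j(\epsilon)+B_j(\epsilon)\ln\epsilon,\qquad
B_p(0)=1,\quad B_a(0)=0,\label{log}
\end{equation}
where $A_j$ and $B_j$ are analytic and uniformly bounded near $\epsilon=0$.

It remains to find $A_p(0)$. Integrating (\ref{M}) over the whole
$(\xi_+,\xi_-)$ plane gives
\begin{equation}
16\pi q\,\rho_{pp}^\infty=\frac12\int_{|E|,|E+\omega|>\Delta}dE\,
[X(E+\omega)-X(E)]\,\mathcal C(E,\omega),\qquad
\mathcal C(E,z)=\frac{E(E+z)-\Delta^2}{\zeta(E)\zeta(E+z)},\label{us}
\end{equation}
where $\zeta(E)=E\sqrt{1-\Delta^2/E^2}$. For $\rho_{aa}^\infty$ the sign of
$\Delta^2$ in the numerator is reversed. Equation (\ref{us}) is the BCS integral
for ultrasonic attenuation \cite{Bobetic}, and we treat it in the manner of
Mattis and Bardeen \cite{MB}. For $\im z>0$ define
\[
\Pi(z)=z+\int_{|E|>\Delta}dE\,X(E)\,[1-\mathcal C(E,z)] .
\]
Symmetrizing under $E\to-E-\omega$, with a cutoff that respects this symmetry,
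shows that $\re\Pi(\omega+i0)$ equals (\ref{us}). Hence
$N_{pp}^\infty+i\Pi/[\Delta X(\Delta)]$ is real on the real axis and extends to
an entire function. This function is even, grows more slowly than $z^2$ and
vanishes at $z=0$, so it is zero.

For real $\omega<2\Delta$, only the range $|E+\omega|<\Delta$ contributes to
$\im\Pi$. Setting $E=-\Delta(1+s)$,
\[
\re N_{pp}^\infty=-\int_0^{2-\epsilon}ds\,\frac{X(\Delta(1+s))}{X(\Delta)}\,
\frac{2-s^2-\epsilon(1+s)}{\sqrt{s(s+\epsilon)(2+s)(2-\epsilon-s)}} .
\]
Without the thermal factor, the integral is $\ln(16/\epsilon)-2+o(1)$. The
imaginary part of $N_{pp}^\infty$ follows from (\ref{us}) with $E=\Delta(s-1)$.
We obtain $A_p(0)=2-\ln16-\alpha-i\theta$, where
\begin{align}
\alpha(b)&=\int_0^2ds\left[\frac{\tanh\frac{b(1+s)}2}{\tanh\frac b2}-1\right]
\frac{2-s^2}{s\sqrt{4-s^2}},\label{alpha}\\
\theta(b)&=2\int_2^\infty ds\,\frac{s^2-2}{s\sqrt{s^2-4}}
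\left[1+\frac{\sinh^2(bs/2)}{\cosh^2(b/2)}\right]^{-1}.\label{theta}
\end{align}

Put $\ell=\ln\epsilon$ and consider a half-strip $\re\ell<-C$,
$|\im\ell|<\theta(b_0)+\pi$. There $|N_{aa}|\ge cQ$, so Eq.~(\ref{disp}) is
equivalent to $H=0$, with
\begin{equation}
H\equiv N_{pp}-\frac{N_{pa}^2}{N_{aa}}
=\ell+\Lambda+A_p(0)+O(1/Q)+O(|\ell e^{\ell}|).\label{H}
\end{equation}
For large $C$ and $Q$, Rouch\'e's theorem gives exactly one zero in the
half-strip, at $\ell=-\Lambda-A_p(0)+O(1/Q)$.

At low temperature $\theta$ is exponentially small, so the phase requires a
relative error bound. For real $\ell$ near the zero, Eq.~(\ref{us}) gives
$\im N^\infty_{pp}=-\theta[1+O(\epsilon)]$ and $\im N^\infty_{aa}=O(\theta)$.
The terms $O(e^{-cbQ})$ are negligible because $\theta\ge ce^{-b}/\sqrt b$. Thus
$\im H=-\theta[1+O(Q^{-2})]$ for such $\ell$, while $dH/d\ell=1+O(e^{-cQ})$ near
the zero. The spectrum is therefore
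\begin{equation}
\boxed{\begin{gathered}
\omega_q=2\Delta-\delta_q\cos\varphi_q,\qquad
\Gamma_q=2\delta_q\sin\varphi_q,\\
\delta_q=16\Delta\,e^{\alpha(b)-2-\Lambda}\,[1+O(Q^{-1})],\qquad
\varphi_q=\theta(b)\,[1+O(Q^{-2})].
\end{gathered}}\label{law}
\end{equation}
This root depends continuously on the parameters. At $T=0$ it is the only real
root below $2\Delta$, which identifies it as the AB mode.

The distance $\delta_q$ from the threshold is exponentially small in $Q$. The
direction of approach depends on $\Delta/T$ alone:
$\Gamma_q/(2\Delta-\omega_q)\to2\tan\theta(b)$. By Eq.~(\ref{theta}), $\theta$
is strictly decreasing, with $\theta\sim4/b$ for $b\to0$ and
$\theta\sim\sqrt{\pi/b}\,e^{-b}$ for $b\to\infty$. There is thus a unique $b_*$
with $\theta(b_*)=\pi/2$. \emph{The root lies below the threshold for $b>b_*$
and passes above it when $b$ falls below $b_*$.} At still higher temperature
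$\theta$ exceeds $\pi$, and the root winds onto further sheets of the logarithm.

To locate $b_*$, note that the algebraic factor in (\ref{theta}) exceeds $1$,
and the excess has integral $2-\pi/2$. The thermal factor is largest at $s=2$.
Hence
\[
\theta_0<\theta<\theta_0+\frac{4-\pi}{2\cosh b-1},\qquad
\theta_0=\frac2b\coth\frac b2\;\ln\frac{1+e^{-b}}{1+e^{-3b}} .
\]
These bounds give $\theta(1)<1.56$ and $\theta(0.85)>1.64$, so $0.85<b_*<1$.
With the BCS gap function \cite{Muhl}, the crossing occurs at $T\approx0.9T_c$.
At $T=0.5T_c$, where $b\approx3.4$, they give $\theta<0.06$. This agrees with
the repulsion from the continuum found at that temperature in Ref.~\cite{KKT}.

Equation (\ref{H}) also determines the response function
$\chi=\pi^{-1}\im(M_{1,1}/\det\M)$ of Ref.~\cite{KKT}. Identically,
\[
\frac{M_{1,1}}{\det\M}=\frac{8\pi q}{\Delta X(\Delta)}
\left[\frac1{N_{aa}}+\frac{(1+N_{pa}/N_{aa})^2}{H}\right].
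\]
Above the threshold $\ell=\ln|\epsilon|-i\pi$. For $Q\to\infty$ at fixed finite
$b$ and fixed $|\omega-2\Delta|/\delta_q$, it follows that
\begin{equation}
\chi\simeq\frac{8q}{\Delta X(\Delta)}\,
\frac{\vartheta}{\ln^2(|\omega-2\Delta|/\delta_q)+\vartheta^2},\qquad
\vartheta=\begin{cases}\theta,&\omega<2\Delta,\\
\theta+\pi,&\omega>2\Delta.\end{cases}\label{shape}
\end{equation}
The line is Lorentzian in the logarithm of the detuning, with maxima at
$2\Delta\mp\delta_q$. The main maximum stays below the threshold even when the
root has crossed it. The peak position and $\omega_q$ agree only when
$\theta\ll1$.

\paragraph{End point of the branch.}
At $T=0$ the branch ends at a momentum $q_m$ where $m_-(\wt)$ changes from
negative to positive. We assume such a point with $q_m>2k_\mu$. It was found
numerically in Ref.~\cite{CKS} for $1/k_Fa_s<0.161$, which includes unitarity.
We consider $q$ near $q_m$ and small $T$, with no restriction on $\Delta/\mu$.

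For $q>2k_\mu$ the Landau term of (\ref{M}) continues through the entire real
axis. To see this, take $\mathbf q$ along $z$ and write
\[
\partial_{k_z}D=(2k_z+q)\,\xi_+/E_+-(2k_z-q)\,\xi_-/E_- .
\]
This is even in $k_z$. For $k_z\ge0$ we have $\xi_+\ge|\xi_-|$, since $\xi>0$.
The derivative is therefore positive. It tends to $2q$ at infinity, so it has a
positive lower bound. A small shift $k_z\to k_z-ic$ meets no singularity of
$E_\pm$ or $X_\pm$ and makes $\im D$ uniformly negative. The Landau term is thus
analytic in a fixed strip around the real axis, and vanishes there as $T\to0$.

The function $S$ has a nondegenerate minimum at $\mathbf k=0$. The pair-breaking
density is then $\sqrt{\omega-\wt}$ times an analytic function. Consequently
$\M^{(R)}$ is analytic in $\kappa=\sqrt{\wt-z}$ near $0$, and continuous in $q$
and $T$. Its linear term is $\gamma\kappa\,\mathbf v\mathbf v^{\mathsf T}$, with
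$\gamma>0$ and $\mathbf v=(1,\tau)$ parallel to $W$ at $\mathbf k=0$.

At $T=0$ and $q=q_m$, let $\mathbf n$ be the unit null vector of $\M(\wt)$. Then
\[
\partial_\kappa\det\M^{(R)}\big|_{\kappa=0}
=\gamma\,m_+\,(\mathbf n\cdot\mathbf v)^2>0 ,
\]
because $\mathbf n\cdot\mathbf v=0$ would make $\mathbf n$ parallel to
$\mathbf e$, contradicting (\ref{evec}). There is thus a unique small root
$\kappa=\kappa_1+i\kappa_2$, continuous in $q$ and $T$, and
\begin{equation}
\omega_q=\wt+\kappa_2^2-\kappa_1^2,\qquad
\Gamma_q=4\kappa_1\kappa_2 .\label{end}
\end{equation}
At $T=0$ the root is real, positive for $q<q_m$ and negative for $q>q_m$.

Fix nearby momenta $q_1<q_m<q_2$. For small $T>0$, continuity gives
$\kappa_1>|\kappa_2|$ at $q_1$ and $\kappa_1<0$ at $q_2$. The closed quadrant
$\kappa_1\ge0$, $\kappa_2\le0$ is the physical half-plane $\im z\ge0$, which
contains no root. As $q$ grows, $\kappa$ must therefore traverse the sector
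$0<\kappa_1<\kappa_2$. \emph{At every sufficiently small $T>0$ there is an
interval of momenta in which the AB root has $\omega_q>\wt$ and $\Gamma_q>0$.}
The excursion above the threshold shrinks to zero as $T\to0$.

\section{Conclusions}

We have analyzed the GPF dispersion equation for the AB mode at nonzero momentum
and temperature, with the damping treated to all orders. Near $T_c$ it reduces
to Eq.~(\ref{crit}), whose single root runs from the phononic regime to the
asymptote (\ref{large}). On the weak-coupling plateau, the spectrum and line
shape are given by Eqs.~(\ref{law}) and (\ref{shape}). The repulsion described
in Ref.~\cite{KKT} keeps the root below the continuum on this plateau for
$\Delta/T>b_*$. It ceases to do so at $b_*$, and it also fails near $T_c$ and
near the end point of the branch.

The closest earlier results are the following. The logarithmic threshold
singularity at $T=0$ was analyzed in Ref.~\cite{CKS}. The exponential approach
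to a two-particle continuum is Pitaevskii's mechanism \cite{Pit}, and roots on
further sheets around $2\Delta$ were considered at $T=0$ in Ref.~\cite{AP}. The
case $Q=0$ of Eq.~(\ref{crit}) is due to Ref.~\cite{KTK19}, and crossings near
$T_c$ were seen numerically in Refs.~\cite{KTK21,KTK23}. To our knowledge, the
new results are the root count and asymptote at nonzero $Q$, the
finite-temperature law (\ref{law}) with its crossing temperature and line shape,
and the crossing at arbitrarily low temperature. The last comes from the term
$\kappa_2^2$ in Eq.~(\ref{end}), which lies beyond the first-order treatment of
Ref.~\cite{KT}.

All statements concern the GPF theory and the continuation through an interval
below the threshold. A root that has moved far from this interval need not
produce a resonance, and other intervals carry other modes \cite{KTK21}. The
intermediate regime of the experiment \cite{Hoinka}, with $Q$ of order one and
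$T\approx0.5T_c$, still requires a numerical solution.

\end{document}
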